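\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\mathrm{Ad}}
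\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Badly approximable vectors and uncountable intersections]
{Badly approximable vectors \\ and uncountable intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the countable intersection property of badly approximable vectors. For any measure of dimension greater than $d-1$ on $\RR^d$, $d\ge2$, only countably many real-analytic local diffeomorphisms map a set of positive measure into the badly approximable vectors. The number $d-1$ is optimal. We also show that the translates of $\Bad(s,t)$, $s,t>0$, by an uncountable Borel set intersect in dimension less than $3/2$, and that for $s\ne t$ this dimension can be at least $1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schmidt's game and countable intersections}
Let $\bw=(w_1,\ldots,w_d)$ be a tuple of positive weights with sum $1$, and write $\|\cdot\|$ for the distance to $\ZZ$. For $c>0$, put
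$$\Bad_c(\bw)=\{x\in\RR^d:\max_i q^{w_i}\|qx_i\|\ge c \text{ for all } q\in\NN\}.$$
The union $\Bad(\bw)$ of these sets consists of the \emph{$\bw$-badly approximable} vectors. Although it is Lebesgue null, it survives countable intersections. Results of this kind begin with Davenport \cite{Dav}, and Schmidt \cite{Sc} explained them by means of a game. After Badziahin, Pollington and Velani \cite{BPV} had settled Schmidt's conjecture, An \cite{An2} proved that every planar set $\Bad(s,t)$ is winning for that game. The stronger hyperplane absolute winning property of \cite{BFKRW} is now known in the plane \cite{NS}, in all dimensions \cite{BNY}, for matrices \cite{Wu} and on nondegenerate analytic manifolds \cite{DS}. In particular,
\begin{equation}\label{E:countable}
\dim_H\bigcap_{n=1}^\infty f_n(\Bad(\bw))=d
\end{equation}
for every sequence of $C^1$ diffeomorphisms $f_n$ of $\RR^d$.

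The game leaves two questions open. Is it necessary that the family in \eqref{E:countable} be countable? Is it necessary that the constant $c$ deteriorate with $n$? We show that for smooth families both are necessary, and that otherwise the dimension drops by a definite amount.

\subsection{A converse to the countable intersection property}
Let $\Omega\subset\RR^d$ be a connected open set. If the weights are equal, we call $f:\Omega\to\RR^d$ \emph{admissible} if it is $C^2$ and its differential $f'$ is everywhere invertible. If they are not all equal, we call $f$ admissible if it is affine with invertible diagonal linear part. Translations are always admissible. Two points of $\RR^d$ are \emph{equivalent} if they lie in one orbit of the projective action of $\GL_{d+1}(\ZZ)$. With $|\cdot|$ denoting the Euclidean norm of a vector or matrix, let
$$E_c(f)=\{x\in\Omega: f(x)\in\Bad_c(\bw),\ |f'(x)^{\pm1}|\le c^{-1}\}.$$
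Finally, let
$$\Delta(\bw)=d-\frac{1+\min_i w_i}{1+\max_i w_i}\quad\text{if } d\ge2, \qquad \Delta(\bw)=\frac12\quad\text{if } d=1.$$
For $d\ge2$ and equal weights, $\Delta(\bw)=d-1$.

\begin{theorem}\label{T:main}
For any $\bw$ and $c,\varepsilon>0$, there exists $N$ with the following property. If $f_1,\ldots,f_N:\Omega\to\RR^d$ are admissible, then the set of $x\in\bigcap_{j=1}^NE_c(f_j)$ for which $f_1(x),\ldots,f_N(x)$ are pairwise inequivalent has packing dimension at most $\Delta(\bw)+\varepsilon$.
\end{theorem}

The number $N$ does not depend on the maps, and no relation among them is assumed. The next result likewise assumes no invariance, self-similarity, doubling or decay of the measure.

\begin{corollary}\label{C:measure}
Let $\mu$ be a finite Borel measure on $\Omega$ which vanishes on all Borel sets of packing dimension at most $\Delta(\bw)$. Then $\mu(f^{-1}(\Bad(\bw)))=0$ for all but countably many real-analytic admissible maps $f$.
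\end{corollary}

\begin{corollary}\label{C:intersection}
If $S$ is an uncountable Borel set of admissible affine maps of $\RR^d$, then
$$\dim_H\bigcap_{f\in S}f(\Bad(\bw))\le\Delta(\bw).$$
In particular, for $s,t>0$ and a Borel set $V\subset\RR^2$, the set $\bigcap_{v\in V}(\Bad(s,t)+v)$ has Hausdorff dimension $2$ if $V$ is countable, and less than $3/2$ otherwise.
\end{corollary}

For equal weights and $d\ge2$, the number $d-1$ cannot be lowered in either corollary. Indeed, by the slicing theorem \cite[Chapter 10]{Ma}, there are hyperplanes meeting $\Bad(\bw)$ in dimension arbitrarily close to $d-1$, and uncountably many affine maps fix a hyperplane pointwise. In the plane the value $1$ is attained, on a vertical line with badly approximable abscissa \cite{BPV}. The exceptions in Corollary \ref{C:measure} are also unavoidable: by \eqref{E:countable} and Frostman's lemma, any countable set of diffeomorphisms is exceptional for some $\mu$. Under the continuum hypothesis, Corollary \ref{C:intersection} fails without the word ``Borel'' (Remark \ref{R:CH}).

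Distinct translations agree nowhere, so one might expect dimension zero for them. This is false for unequal weights.

\begin{theorem}\label{T:example}
If $s,t>0$, $s+t=1$ and $s\ne t$, there is a Cantor set $V\subset\RR^2$ such that $\dim_H\bigcap_{v\in V}(\Bad(s,t)+v)\ge1$.
\end{theorem}

Since $\Delta(s,t)\to1$ as $s\to\frac12$, our bound is asymptotically sharp even for translations. We do not determine the optimal bound for fixed unequal weights, nor for $d=1$, where we expect it to be $0$.

\subsection{Relationship to homogeneous dynamics}
By Dani's correspondence \cite{Da}, Theorem \ref{T:main} concerns $N$ trajectories in the space of lattices, all driven by one point $x$ and all confined to one compact set. Upper bounds of this type were known when the trajectories lie in one orbit of a higher rank action. This is the situation in the theorem of Einsiedler, Katok and Lindenstrauss \cite{EKL} on Littlewood's conjecture, and in that of Einsiedler and Kleinbock \cite{EK} on the maps $x\mapsto p^kx$. There the dimension is even zero. For general maps no such action is available.

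The conclusion $\mu(\Bad(\bw))=0$ is known, with no exceptional maps needed and often in much stronger forms, for various invariant and self-similar measures and their images. See \cite{EFS,SW,KLW,BHZ,Sh}. Corollary \ref{C:measure} replaces such structure by a hypothesis on dimension alone.

\subsection{On the proof of Theorem \ref{T:main}}
We follow the uniform measure on the $N$ lattices while zooming into the set in question. As $N\to\infty$, this produces a stationary Markov chain, an extension of a CP-chain in the sense of Furstenberg \cite{Fu}. The danger is that the lattices collapse together in the limit. We control this by a Margulis function \cite{EMM} for the diagonal, as Benoist and Quint do in \cite{BQ}. Used with a sharp exponent, in the manner of \cite{KKLM}, it shows that the lattices can stay together only at a cost in entropy. This is the source of the number $\Delta(\bw)$.

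Proposition \ref{P:main} says that the limiting chain cannot exist. Its proof adapts Ratner's shearing argument \cite{Ra}, in the low entropy form of Lindenstrauss \cite{Li}. In \cite{Li}, pairs of nearby points are supplied by a commuting action. Here they are supplied by the limiting measure on lattices. No measure classification theorem is used.

Section \ref{S:2} contains the estimates on nearby lattices. Theorem \ref{T:main} occupies Sections \ref{S:3} and \ref{S:4}, and the remaining statements are proved in Section \ref{S:5}.

\section{Digits and nearby lattices}\label{S:2}

Let $X=\SL_{d+1}(\RR)/\SL_{d+1}(\ZZ)$ be the space of unimodular lattices. We give it the distance induced by the right-invariant Riemannian metric which equals $|\cdot|$ on $\fg=\mathfrak{sl}_{d+1}(\RR)$. Put
$$g_\tau=\diag(e^{w_1\tau},\ldots,e^{w_d\tau},e^{-\tau}),\qquad u(z)=\begin{pmatrix}I&z\\0&1\end{pmatrix},\quad z\in\RR^d.$$
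Then $g_\tau u(z)g_{-\tau}=u(L_\tau z)$, where $L_\tau=\diag(e^{(1+w_i)\tau})$ has determinant $e^{(d+1)\tau}$. The Lie algebra $\fu$ of $u(\RR^d)$ is its own centralizer in $\fg$. We write
$$\lambda=1+\min_iw_i,\qquad \bar\lambda=1+\max_iw_i,\qquad \kappa_d=\min\{1,d/2\},$$
so that $1<\lambda\le\bar\lambda\le2$ and $\Delta(\bw)=d-\kappa_d\lambda/\bar\lambda$.

For $v\in\fg$, the upper right block of $\Ad(u(z))v$ has the form
$$P_v(z)=b+Bz-\langle p,z\rangle z,$$
where $v\mapsto(b,B,p)$ is a linear isomorphism.

\begin{lemma}\label{L:integral}
If $0<\kappa<\kappa_d$, then $\int_{|z|\le2d}|P_v(z)|^{-\kappa}\,dz\ll_{d,\kappa}|v|^{-\kappa}$ for all $v\ne0$.
\end{lemma}

\begin{proof}
We may assume that $\max\{|b|,|B|,|p|\}=1$. If $d=1$, then $|P_v(z)|\gg\prod\min\{1,|z-z_i|\}$, the product being over the at most two complex roots. Since $2\kappa<1$, the claim follows from the Cauchy--Schwarz inequality.

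Let $d\ge2$. Choose a small $\epsilon_1>0$ and then a much smaller $\epsilon_2>0$, both depending only on $d$. If $|p|\le\epsilon_2$ and $|B|\le\epsilon_1$, then $|P_v|\ge1/2$ on the ball. If $|p|\le\epsilon_2$ and $|B|>\epsilon_1$, then some partial derivative of some component of $P_v$ is bounded away from zero on the ball, and we integrate first in that variable. If $|p|>\epsilon_2$, we rotate the coordinates so that $p=(|p|,0,\ldots,0)$. The second component of $P_v$ is then $(B_{22}-|p|z_1)z_2$ plus a function independent of $z_2$. On a fixed bounded interval we have $\int|\alpha r+\beta|^{-\kappa}dr\ll|\alpha|^{-\kappa}$. We apply this first in $z_2$ and then in $z_1$.
\end{proof}

Given a time step $\ell\ge1$, we use the set of \emph{digits}
$$\cA=\ZZ^d\cap L_\ell[0,1]^d,$$
and put $a_\xi=u(\xi)g_\ell$ for $\xi\in\cA$. For a finite or infinite word $\ba=(\xi_1,\xi_2,\ldots)$, let $\pi(\ba)=\sum_kL_{-k\ell}\xi_k$. This point lies in $[0,2]^d$, and $\pi(\cA^\NN)\supset[0,1]^d$. If $\ba$ has length $n$, then
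\begin{equation}\label{E:product}
a_{\xi_n}\cdots a_{\xi_1}=g_{n\ell}u(\pi(\ba)),
\end{equation}
and $\pi$ maps the cylinder $[\ba]\subset\cA^\NN$ into the box $\Sigma(\ba)=\pi(\ba)+L_{-n\ell}[0,2]^d$.

\begin{lemma}\label{L:digits}
For $0<\kappa<\kappa_d$ there is $C_0\ge1$, independent of $\ell$, with the following properties.
\begin{itemize}
\item[(i)] For each $\ell$ and each compact $K\subset X$, there is $B_0$ such that for distinct $\Lambda,\Lambda'\in K$,
$$\sum_{\xi\in\cA}\dist(a_\xi\Lambda,a_\xi\Lambda')^{-\kappa}\le C_0e^{(d+1-\kappa\lambda)\ell}\,\dist(\Lambda,\Lambda')^{-\kappa}+B_0.$$
\item[(ii)] The zero set of a nonzero polynomial of degree at most $2$ meets $\Sigma(\ba)$ for at most $(C_0e^{(d+1-\lambda)\ell})^n$ words $\ba$ of length $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The cubes $\xi+[0,1)^d$ are disjoint subsets of $L_\ell[0,2]^d$. On each of them, $|\Ad(u(z)g_\ell)v|$ varies by a bounded factor. Changing variables and using Lemma \ref{L:integral}, we get
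\begin{align*}
\sum_{\xi\in\cA}|\Ad(a_\xi)v|^{-\kappa}&\ll e^{(d+1)\ell}\int_{[0,2]^d}|\Ad(g_\ell u(z))v|^{-\kappa}dz\\
&\le e^{(d+1-\kappa\lambda)\ell}\int_{[0,2]^d}|P_v(z)|^{-\kappa}dz\ll e^{(d+1-\kappa\lambda)\ell}|v|^{-\kappa}.
\end{align*}
Suppose $\dist(\Lambda,\Lambda')$ is small in terms of $K$ and $\ell$. Then $\Lambda'=e^v\Lambda$, where $|v|$ is within a factor $2$ of $\dist(\Lambda,\Lambda')$, and $|\Ad(a_\xi)v|$ is within a factor $2$ of $\dist(a_\xi\Lambda,a_\xi\Lambda')$ for all $\xi$. This proves (i) for such pairs. For the other pairs the sum is bounded, since each $a_\xi$ is bi-Lipschitz on $X$.

(ii) Fix a word $\ba$ and rescale $\Sigma(\ba)$ to $[0,2]^d$. The zero set becomes another set $Z$ of the same kind. If $\Sigma(\ba\xi)$ meets the original zero set, then $L_{-\ell}(\xi+[0,1)^d)$ lies within distance $O(e^{-\lambda\ell})$ of $Z$. This neighborhood of $Z$ has volume $O(e^{-\lambda\ell})$ in $[0,2]^d$, uniformly in $Z$ (see \cite{Wo}). So there are $O(e^{(d+1-\lambda)\ell})$ such digits $\xi$, and (ii) follows by induction.
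\end{proof}

\section{The Markov chain}\label{S:3}

Here we define the chain, state Proposition \ref{P:main}, and deduce Theorem \ref{T:main} from it.

\subsection{States and transitions}
We write $\cP(Y)$ for the space of Borel probability measures on $Y$, with the weak topology. A \emph{state} is a pair $(\theta,\eta)\in\cP(\cA^\NN)\times\cP(X)$. From this state, the chain chooses the digit $\xi$ with probability $\theta[\xi]$ and moves to $(\theta^\xi,a_\xi\eta)$. Here $\theta^\xi$ is the conditional law of the remaining digits given that the first is $\xi$. The transition operator
$$\Pi F(\theta,\eta)=\sum_{\theta[\xi]>0}\theta[\xi]\,F(\theta^\xi,a_\xi\eta)$$
preserves bounded continuous functions. We define the entropy and the energy of a state by
$$H(\theta)=-\sum_{\xi\in\cA}\theta[\xi]\log\theta[\xi],\qquad I_\kappa(\eta)=\iint\dist(\Lambda,\Lambda')^{-\kappa}\,d\eta(\Lambda)\,d\eta(\Lambda').$$

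\begin{proposition}\label{P:main}
Let $0<\kappa<\kappa_d$, let $K\subset X$ be compact, and let $\bQ$ be an ergodic stationary probability measure for the chain. Suppose that $\eta(K)=1$ and $I_\kappa(\eta)<\infty$ for $\bQ$-almost every state. Then
$$\int H\,d\bQ\le(d+1-\lambda)\ell+\log C_0.$$
\end{proposition}

We postpone its proof to Section \ref{S:4}. Fix $c>0$ and $0<\varepsilon<1$. Put $\kappa=\kappa_d-\varepsilon/4$, choose $\ell$ with $\varepsilon\ell/2\ge1+\log(3C_0)$, and let
\begin{equation}\label{E:h0}
h_0=(d+1-\kappa\lambda)\ell+\log(3C_0).
\end{equation}

\subsection{Lattices attached to words}
For $A\in\GL_d(\RR)$, put $m(A)=|\det A|^{-1/(d+1)}\diag(A,1)$. For an admissible map $f$, let
$$\psi_f(x)=m(f'(x))^{-1}u(f(x)),\qquad \Lambda_f(\tau,x)=g_\tau\psi_f(x)\ZZ^{d+1}\in X.$$
If $f(x)\in\Bad_c(\bw)$ and $\tau\ge0$, every nonzero vector of $g_\tau u(f(x))\ZZ^{d+1}$ has length at least $\min\{c,1\}$. Moreover $m(f'(x))$ commutes with $g_\tau$. By Mahler's criterion there is a compact set $K_0$, depending only on $c$ and $\bw$, such that
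\begin{equation}\label{E:K0}
\Lambda_f(\tau,x)\in K_0\qquad\text{for all } x\in E_c(f),\ \tau\ge0.
\end{equation}
Let $K$ be the closed $1$-neighborhood of $u([-2,0]^d)K_0$.

Given $f_1,\ldots,f_N$ and a word $\ba$ of length $n$ with $\pi(\ba)\in\Omega$, we put
$$\Lambda_j(\ba)=\Lambda_{f_j}(n\ell,\pi(\ba)).$$
Given $E\subset[0,1]^d$, let $\cW_n$ be the set of initial words of length $n$ of the elements of $\pi^{-1}(E)\subset\cA^\NN$.

\begin{lemma}\label{L:words}
Suppose that $N\ge2$ and that the conclusion of Theorem \ref{T:main} fails for $f_1,\ldots,f_N$. After a translation of the variable, there are a compact set $E\subset[0,1]^d$ and an integer $n_0$ such that
\begin{equation}\label{E:many}
\#\cW_T\ge e^{(h_0+1)T}\qquad\text{for infinitely many } T,
\end{equation}
and the following hold whenever $n\ge n_0$, $\ba\xi\in\cW_{n+1}$ and $i\ne j$.
\begin{itemize}
\item[(a)] $\Lambda_i(\ba)$ and $\Lambda_j(\ba)$ are distinct points of $K$.
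\item[(b)] $\dist(\Lambda_j(\ba\xi),a_\xi\Lambda_j(\ba))\le1/N$.
\item[(c)] The ratio of $\dist(\Lambda_i(\ba\xi),\Lambda_j(\ba\xi))$ to $\dist(a_\xi\Lambda_i(\ba),a_\xi\Lambda_j(\ba))$ lies in $[\frac12,2]$.
\end{itemize}
\end{lemma}

\begin{proof}
Packing dimension is countably stable. So we may assume that the set in Theorem \ref{T:main} has packing dimension greater than $\Delta(\bw)+\varepsilon$ in the interior $J^\circ$ of a closed cube $J\subset\Omega\cap[0,1]^d$. For $f=f_j$ we have
\begin{equation}\label{E:cocycle}
\psi_f(y)\psi_f(x)^{-1}=m\big(f'(y)^{-1}f'(x)\big)\,u\big(f'(x)^{-1}(f(y)-f(x))\big).
\end{equation}
We first define a closed set $Z\subset J$, at each point of which two of the values $f_j(x)$ are equivalent.

\textbf{Case 1.} The weights are not all equal. Then \eqref{E:cocycle} equals $u(y-x)$, so
$$\Lambda_f(\tau,x+L_{-\tau}z)=u(z)\Lambda_f(\tau,x).$$
If $\Lambda_{f_i}$ and $\Lambda_{f_j}$ agreed at one point $(\tau,x)$, they would agree everywhere, and $f_i(x)$ would be equivalent to $f_j(x)$ for all $x$. Hence they never agree. We take $Z=\emptyset$.

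\textbf{Case 2.} The weights are equal, so that $L_\tau=e^{\lambda\tau}I$. Conjugating \eqref{E:cocycle} by $g_\tau$ and using Taylor's formula, we find $C$ such that
\begin{equation}\label{E:error}
\dist\big(\Lambda_{f_j}(\tau,x+L_{-\tau}z),\,u(z)\Lambda_{f_j}(\tau,x)\big)\le Ce^{-\lambda\tau}
\end{equation}
whenever $\tau$ is large, $z\in L_\ell[-1,1]^d$ and $x,x+L_{-\tau}z\in J$. Suppose that $x\in J$, $\tau$ is large, $i\ne j$ and
\begin{equation}\label{E:close}
\dist(\Lambda_{f_i}(\tau,x),\Lambda_{f_j}(\tau,x))\le4Ce^{-\lambda\tau}.
\end{equation}
Then for some $\gamma\in\GL_{d+1}(\ZZ)$,
$$\psi_{f_j}(x)\,\gamma\,\psi_{f_i}(x)^{-1}=g_{-\tau}\big(I+O(e^{-\lambda\tau})\big)g_\tau.$$
The right side is bounded, and its upper right block is $O(e^{-2\lambda\tau})$. So $\gamma$ lies in a finite set independent of $x$ and $\tau$. Let $Z$ be the set of $x\in J$ such that the upper right block of the left side vanishes for some $i\ne j$ and some $\gamma$ in this finite set. This vanishing means that $\gamma$ maps the column $(-f_i(x),1)$ to a multiple of $(-f_j(x),1)$, so the two values are equivalent. By compactness, \eqref{E:close} fails for all large $\tau$, uniformly for $x$ in a compact subset of $J\setminus Z$.

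In both cases, $(J^\circ\setminus Z)\cap\bigcap_jE_c(f_j)$ is $\sigma$-compact and has packing dimension greater than $\Delta(\bw)+\varepsilon$. It therefore has a compact subset $E$ of upper box dimension greater than $\Delta(\bw)+\varepsilon$. For $\ba\in\cW_n$ we have $\pi(\ba)=x-L_{-n\ell}z$ with $x\in E$ and $z\in[0,2]^d$. Also $\pi(\ba\xi)=\pi(\ba)+L_{-(n+1)\ell}\xi$. Hence, for large $n$, properties (a)--(c) follow from \eqref{E:K0} together with the identity of Case 1, or with \eqref{E:error} and the failure of \eqref{E:close}.

Finally, the boxes $\Sigma(\ba)$, $\ba\in\cW_T$, cover $E$. Each is covered by $O(e^{(d\bar\lambda-d-1)\ell T})$ cubes of side $e^{-\bar\lambda\ell T}$. So for infinitely many $T$,
$$\frac{\log\#\cW_T}{\ell T}\ge(\Delta(\bw)+\varepsilon-d)\bar\lambda+d+1\ge d+1-\kappa\lambda+\frac\varepsilon2.$$
By the choice of $\ell$, this gives \eqref{E:many}.
\end{proof}

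\subsection{The limiting chain}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that the conclusion fails for every $N\ge2$, and apply Lemma \ref{L:words}. Below, implied constants may depend on $K$, $\ell$ and $\kappa$, but not on $N$ or on the maps. For $\ba\in\cW_n$ with $n\ge n_0$, let
$$\eta(\ba)=\frac1N\sum_j\delta_{\Lambda_j(\ba)},\qquad \phi(\ba)=\frac1{N^2}\sum_{i\ne j}\dist(\Lambda_i(\ba),\Lambda_j(\ba))^{-\kappa}.$$
By (c), Lemma \ref{L:digits}(i) and \eqref{E:h0},
\begin{equation}\label{E:contraction}
\sum_{\xi:\,\ba\xi\in\cW_{n+1}}\phi(\ba\xi)\le\frac23e^{h_0}\phi(\ba)+2B_0\le e^{h_0}\phi(\ba)\qquad\text{if }\phi(\ba)\ge6B_0.
\end{equation}

Choose $T$ as in \eqref{E:many}, so large that $T/N$ exceeds $n_0+1$ and all the numbers $\log\phi(\ba)$, $\ba\in\cW_{n_0}$. Extend each word of $\cW_T$ to an element of $\pi^{-1}(E)$, and choose one of these sequences uniformly at random. Let $\ba_n$ be its initial word of length $n$, and $\theta_n$ the conditional law of the remaining digits given $\ba_n$. Put
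$$\omega_n=(\theta_n,\eta(\ba_n)),\qquad s_n=\log\phi(\ba_n).$$
By (c), we have $s_{n+1}-s_n=O(1)$. The chain rule for entropy gives $\sum_{n<T}\EE H(\theta_n)=\log\#\cW_T$, so
\begin{equation}\label{E:total}
\frac1T\sum_{n=n_0}^{T-1}\EE[H(\theta_n)-h_0]\ge1-O(1/N).
\end{equation}
On the other hand, Jensen's inequality and \eqref{E:contraction} give
\begin{equation}\label{E:Jensen}
H(\theta_n)+\EE[s_{n+1}-s_n\mid\ba_n]\le h_0\qquad\text{if } s_n\ge\log(6B_0).
\end{equation}

We now show that the excess entropy in \eqref{E:total} occurs at times when $s_n$ is bounded. For a large integer $R$, let
$$\chi_R(s)=\min\{1,\max\{0,2-s/R\}\},\qquad \Psi(s)=\int_{-\infty}^s(1-\chi_R(r))\,dr.$$
Then $0\le\Psi(s)\le\max\{s,0\}$, and $\Psi'$ is $(1/R)$-Lipschitz and vanishes for $s\le R$. By \eqref{E:Jensen},
$$\EE[\Psi(s_{n+1})-\Psi(s_n)]\le\EE\big[(1-\chi_R(s_n))(h_0-H(\theta_n))\big]+O(1/R).$$
The sum of the left sides over $n_0\le n<T$ is at least $-T/N$. Define a measure $\bQ_{N,R}$ of mass at most $1$ on the compact space $\cP(\cA^\NN)\times\cP(K)$ by
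$$\int F\,d\bQ_{N,R}=\frac1T\sum_{n=n_0}^{T-1}\EE[\chi_R(s_n)F(\omega_n)].$$
Combining the last inequality with \eqref{E:total}, we obtain
\begin{equation}\label{E:excess}
\int(H-h_0)\,d\bQ_{N,R}\ge1-O(1/N+1/R).
\end{equation}
Let $F$ be a continuous function on states with $|F|\le1$. By (b) and uniform continuity on compact sets, $\Pi F(\omega_n)-\EE[F(\omega_{n+1})\mid\ba_n]\to0$ uniformly as $N\to\infty$. Since $\chi_R(s_{n+1})-\chi_R(s_n)=O(1/R)$, it follows that
\begin{equation}\label{E:almost}
\limsup_{N\to\infty}\left|\int(\Pi F-F)\,d\bQ_{N,R}\right|=O(1/R).
\end{equation}

Pass to a subsequence of values of $N$ along which $\bQ_{N,R}$ has a limit $\bQ_R$ for every $R$. For each $M>0$, the continuous function $\iint\min\{M,\dist^{-\kappa}\}\,d\eta\,d\eta$ is at most $e^{2R}+M/N$ on the support of $\bQ_{N,R}$. Hence $I_\kappa(\eta)\le e^{2R}$ on the support of $\bQ_R$.

The measures $\bQ_R$ increase with $R$ to a finite measure $\bQ$, which is carried by states of finite energy. It is stationary by \eqref{E:almost}, and $\int(H-h_0)\,d\bQ\ge1$ by \eqref{E:excess}. So $\bQ\ne0$, and some ergodic component of $\bQ$ satisfies the hypotheses of Proposition \ref{P:main} and has mean entropy greater than $h_0$. Since $\kappa<1$, this contradicts the proposition.
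\end{proof}

\begin{remark}
If $d=1$, then $m(f'(x))$ is some $g_\tau$ up to a reflection. So \eqref{E:K0} holds for large $\tau$, locally uniformly in $x$, without any bound on $f'$. That bound may therefore be omitted from the definition of $E_c(f)$. For example, the numbers $x>1$ whose positive powers have uniformly bounded partial quotients form a set of packing dimension at most $1/2$. Without uniformity, the set has dimension $1$ by \cite{Sc}.
\end{remark}

\section{Proof of Proposition \ref{P:main}}\label{S:4}

Suppose that $h=\int H\,d\bQ$ exceeds the stated bound. Let $(\theta_n,\eta_n)_{n\in\ZZ}$ be the stationary chain with marginal $\bQ$, and let $\xi_n$ be the digit chosen between times $n-1$ and $n$. Given the path up to time $n$, the sequence $(\xi_{n+1},\xi_{n+2},\ldots)$ has law $\theta_n$. By \eqref{E:product},
\begin{equation}\label{E:past}
\eta_0=g_{n\ell}u(z_n)\eta_{-n},\qquad z_n=\pi(\xi_{-n+1},\ldots,\xi_0)\in[0,2]^d.
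\end{equation}
Given the whole path, choose a lattice $\Lambda$ with law $\eta_0$.

By \eqref{E:past}, the lattices $g_{-n\ell}\Lambda$, $n\ge0$, almost surely stay in a compact set. Since $g_{-n\ell}$ contracts $\RR^d\times\{0\}$, we have almost surely
\begin{equation}\label{E:typical}
\Lambda\in\supp\eta_0\subset K,\qquad \Lambda\cap(\RR^d\times\{0\})=\{0\}.
\end{equation}
We will contradict the following observation.

\begin{lemma}\label{L:unbounded}
If $\Lambda\in X$ satisfies $\Lambda\cap(\RR^d\times\{0\})=\{0\}$ and $z\ne0$, then $u(\ZZ z)\Lambda$ is unbounded.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. By Minkowski's theorem, $\Lambda$ contains a nonzero vector $(y,r)$ with $|r|<\epsilon$ and $y$ within $\epsilon$ of the line $\RR z$. By assumption $r\ne0$. For a suitable $k\in\ZZ$, the vector $(y+krz,r)\in u(kz)\Lambda$ has length at most $(2+|z|)\epsilon$.
\end{proof}

The entropy hypothesis is used only in the next lemma. For a polynomial map $P:\RR^d\to\fg$, write $|P|_\infty$ for its supremum norm on $[-4,4]^d$.

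\begin{lemma}\label{L:spread}
For $\bQ$-almost every $(\theta,\eta)$,
$$\lim_{\epsilon\to0}\ \sup_P\ (\pi_*\theta)\{z:|P(z)|\le\epsilon|P|_\infty\}=0,$$
where $P$ ranges over nonzero polynomial maps of degree at most $2$.
\end{lemma}

\begin{proof}
We have $\theta_0[\xi_1\ldots\xi_n]=\prod_{k=1}^n\theta_{k-1}[\xi_k]$. By the ergodic theorem, for almost every $\theta$, the cylinder of length $n$ around a $\theta$-typical point has measure $e^{-hn+o(n)}$. By Lemma \ref{L:digits}(ii) and the assumption on $h$, the measure $\pi_*\theta$ then vanishes on the zero set of every $P$. The uniform statement follows from the compactness of $\{P:|P|_\infty=1\}$.
\end{proof}

Next we choose a second lattice near $\Lambda$. Fix $\rho>0$ so small that $v\mapsto e^v\Lambda_0$ is injective on $\{|v|\le\rho\}$ for each $\Lambda_0\in K$, and that
\begin{equation}\label{E:log}
|\log(e^ve^{-v'})|\le2|v-v'|\qquad\text{if } |v|,|v'|\le\rho,
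\end{equation}
the logarithm being given by its power series. For $v\in\fg$ and $n\ge0$, let
$$S_n(v)=\max_{z\in[-2,2]^d}|\Ad(u(L_{n\ell}z))v|.$$
The expression inside the norm is a polynomial of degree at most $2$ in $z$. Hence $S_n\le S_{n+1}\le C_1S_n$, with $C_1$ independent of $n$. The partial derivatives of this polynomial are $O(S_n(v))$ on the cube. They are the brackets of its value with the standard basis of $\fu$, multiplied by factors at least $e^{n\ell}$. Since $\fu$ is its own centralizer,
\begin{equation}\label{E:direction}
\Ad(u(L_{n\ell}z))v\in\fu+O(e^{-n\ell}S_n(v)),\qquad z\in[-2,2]^d.
\end{equation}

Given $0<\delta\le\rho$, consider the norms and the symmetric neighborhoods of the identity
$$|v|_n=\max\{|v|/\delta,\ S_n(v)/\rho\},\qquad U_n=\{e^v:|v|_n<1\}.$$
Given the path and $\Lambda$, choose $\Lambda'=e^v\Lambda$, $|v|_n<1$, according to the normalized restriction of $\eta_0$ to $U_n\Lambda$. This choice depends on $\delta$ and $n$.

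\begin{lemma}\label{L:pair}
There are $C_2\ge1$ and $p>0$, independent of $\delta$ and $n$, such that the law of $\Lambda'$ given the path is at most $C_2\eta_0$. Moreover, for each $\delta$ there are infinitely many $n$ for which $S_n(v)\ge\rho/C_1$ with probability at least $p$.
\end{lemma}

\begin{proof}
Cover the unit ball of $|\cdot|_n$ by $C_2$ Borel subsets of $|\cdot|_n$-diameter less than $1/(2C_1)$. The number $C_2$ can be taken to depend only on $C_1$ and $d$. The logarithm commutes with conjugation. So by \eqref{E:log}, any $v_1,v_2$ in one such subset satisfy $e^{v_1}e^{-v_2}\in U_{n+1}$. It follows that for every $\Lambda_2\in X$,
\begin{equation}\label{E:cover}
\int_{U_n\Lambda_2}\frac{d\eta_0(\Lambda_1)}{\eta_0(U_{n+1}\Lambda_1)}\le C_2,
\end{equation}
since the image of each subset contributes at most $1$. The density of the law of $\Lambda'$ at $\Lambda_2$ is the same integral with $U_n$ in the denominator. This proves the first assertion.

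Put $m_n=\eta_0(U_n\Lambda)$. Integrating \eqref{E:cover} over $\Lambda_2$ gives
\begin{equation}\label{E:doubling}
\EE[m_n/m_{n+1}]\le C_2.
\end{equation}
Covering $K$ by finitely many small sets shows in the same way that $\EE[1/m_0]<\infty$.

We claim that $m_n$ decays exponentially with positive probability. Let $k=\lfloor n/3\rfloor$. If $|v|_n<1$, then $v\in\fu+O(e^{-n\ell})$ by \eqref{E:direction}. The operator $\Ad(g_{-k\ell})$ has norm at most $e^{2k\ell}$ on $\fg$, and at most $e^{-k\ell}$ on $\fu$. Thus $\Ad(u(-z_k)g_{-k\ell})v=O(e^{-k\ell})$. By \eqref{E:past},
$$\int\eta_0(U_n\Lambda_1)\,d\eta_0(\Lambda_1)\ll e^{-\kappa k\ell}I_\kappa(\eta_{-k}).$$
The energy on the right is almost surely finite, and its law does not depend on $k$. By Markov's inequality, $m_n=O(e^{-\kappa k\ell})$ with probability at least $1/2$. Hence $\liminf_n n^{-1}\EE[-\log m_n]\ge\kappa/6$, and so
$$\EE\log(m_n/m_{n+1})\ge\kappa/7\qquad\text{for infinitely many } n.$$
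For $r\ge1$ we have $\log r\le\sqrt{r}\sqrt{1-1/r}$. For these $n$, the Cauchy--Schwarz inequality and \eqref{E:doubling} therefore give
$$\EE[1-m_{n+1}/m_n]\ge p:=\kappa^2/(49C_2).$$
The left side is the probability that $\Lambda'\notin U_{n+1}\Lambda$. On this event $S_{n+1}(v)\ge\rho$, and so $S_n(v)\ge\rho/C_1$.
\end{proof}

We now separate the two lattices by changing the last $n$ digits.

\begin{proof}[Proof of Proposition \ref{P:main}]
Given the path, $\Lambda$ and $\Lambda'$, choose a new sequence of digits with law $\theta_{-n}$. Let $\tilde z$ be the image under $\pi$ of its first $n$ digits. Put
$$\tilde u=u(L_{n\ell}(\tilde z-z_n)),\qquad \tilde\eta=\tilde u\eta_0,\qquad \tilde v=\Ad(\tilde u)v.$$
By \eqref{E:past} we have $\tilde\eta=g_{n\ell}u(\tilde z)\eta_{-n}$, so $\tilde\eta$ has the same law as $\eta_0$. Let $\nu$ be the law of $(\eta_0,\Lambda)$ on $\cP(K)\times K$. Given the path, the new digits are independent of $(\Lambda,\Lambda')$. So by Lemma \ref{L:pair}, each of
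\begin{equation}\label{E:four}
(\eta_0,\Lambda),\qquad(\eta_0,\Lambda'),\qquad(\tilde\eta,\tilde u\Lambda),\qquad(\tilde\eta,\tilde u\Lambda')
\end{equation}
has law at most $C_2\nu$.

By Lemma \ref{L:spread} and stationarity, there is $\epsilon>0$, independent of $\delta$ and $n$, such that with probability at least $1-p/2$,
$$(\pi_*\theta_{-n})\{|P|\le2\epsilon|P|_\infty\}\le1/2\qquad\text{for all nonzero $P$ of degree at most }2.$$
Take $n$ as in Lemma \ref{L:pair}, and apply this to $P(z)=\Ad(u(L_{n\ell}(z-z_n)))v$. Here $|P|_\infty\ge S_n(v)$ and $P(\tilde z)=\tilde v$. The point $\tilde z$ is within $O(e^{-n\ell})$ of the image of the whole new sequence, whose conditional law is $\pi_*\theta_{-n}$. So if $n$ is large, then with probability at least $p/4$,
\begin{equation}\label{E:size}
\epsilon\rho/C_1\le|\tilde v|\le\rho.
\end{equation}

For $\eta\in\cP(K)$ and $\Lambda_0\in K$, consider the closed set
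$$F(\eta,\Lambda_0)=\{z\in\RR^d:u(z)\Lambda_0\in\supp\eta\}.$$
It misses a compact set $Y$ exactly when some neighborhood of $u(Y)\Lambda_0$ is $\eta$-null. Hence $F$ is a Borel map into the compact metrizable space of closed subsets of $\RR^d$ with the Fell topology. Since $u(\RR^d)$ is abelian,
\begin{equation}\label{E:F}
F(u(z)\eta,u(z)\Lambda_0)=F(\eta,\Lambda_0),\qquad F(\eta,u(z)\Lambda_0)=F(\eta,\Lambda_0)-z
\end{equation}
whenever the terms are defined. By Lusin's theorem there is a compact set $\cK$, with $\nu(\cK)>1-p/(20C_2)$, on which $F$ is continuous and \eqref{E:typical} holds. This set does not depend on $\delta$ or $n$. The probability that one of the points \eqref{E:four} lies outside $\cK$ is at most $p/5$.

Thus for each $\delta$ there are arbitrarily large $n$, and outcomes, for which \eqref{E:size} holds and all four points lie in $\cK$. Take a sequence of such outcomes with $\delta\to0$ and $n\to\infty$, along which the four points and $\tilde v$ converge. The first two points have the same limit, because $|v|<\delta$. By \eqref{E:direction} and \eqref{E:size}, the limit of $\tilde v$ is a nonzero element of $\fu$. Since $\tilde u\Lambda'=e^{\tilde v}\tilde u\Lambda$, the last two points converge to $(\eta_*,\Lambda_*)$ and $(\eta_*,u(z)\Lambda_*)$ for some $z\ne0$. The continuity of $F$ on $\cK$ and \eqref{E:F} give
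$$F(\eta_*,\Lambda_*)=F(\eta_*,u(z)\Lambda_*)=F(\eta_*,\Lambda_*)-z.$$
This set contains $0$ by \eqref{E:typical}, so it contains $\ZZ z$. Hence $u(\ZZ z)\Lambda_*\subset K$, contrary to Lemma \ref{L:unbounded}.
\end{proof}

\section{Proofs of the corollaries and of Theorem \ref{T:example}}\label{S:5}

\begin{proof}[Proof of Corollary \ref{C:measure}]
Suppose that there are uncountably many exceptions. Then there are $c,\delta>0$ such that $\mu(E_c(f))\ge\delta$ for uncountably many real-analytic admissible $f$. Among these, choose $f_1,f_2,\ldots$ such that no two differ by composition with an element of $\GL_{d+1}(\ZZ)$. The points at which two of them take equivalent values lie in countably many zero sets of nonzero analytic functions. They form a set of packing dimension at most $d-1\le\Delta(\bw)$.

For each $N$, the set $\limsup_jE_c(f_j)$ is covered by countably many $N$-fold intersections of the sets $E_c(f_j)$. By Theorem \ref{T:main}, its packing dimension is at most $\Delta(\bw)$. But its measure is at least $\delta$.
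\end{proof}

\begin{proof}[Proof of Corollary \ref{C:intersection}]
The set $S$ carries a non-atomic probability measure. The intersection lies in the Borel set $Y$ of points which belong to $f(\Bad(\bw))$ for almost every $f$. If $\dim_HY>\Delta(\bw)$, Frostman's lemma gives a probability measure $\mu$ on $Y$ which satisfies the hypothesis of Corollary \ref{C:measure}. By Fubini's theorem, $\mu(f(\Bad(\bw)))=1$ for almost every $f\in S$, hence for uncountably many. This contradicts that corollary, applied to the maps $f^{-1}$. The last assertion follows from \eqref{E:countable} and $\Delta(s,t)<3/2$.
\end{proof}

\begin{remark}\label{R:CH}
Assume the continuum hypothesis, and list the Borel sets of Hausdorff dimension less than $d$ as $(Y_\alpha)_{\alpha<\omega_1}$. By \eqref{E:countable}, we can choose recursively
$$x_\alpha\in\bigcap_{\beta<\alpha}(\Bad(\bw)+v_\beta)\setminus Y_\alpha,\qquad v_\alpha\in\bigcap_{\beta\le\alpha}(x_\beta-\Bad(\bw)),$$
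with the $v_\alpha$ distinct. Then $\bigcap_\alpha(\Bad(\bw)+v_\alpha)$ contains every $x_\alpha$, so it has dimension $d$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:example}]
We may assume that $\sigma=s-t>0$. Fix a badly approximable number $x_0$. Choose integers $q_k\ge2$ and $p_k$ such that the numbers $b_k=q_kx_0-p_k$ satisfy
$$|b_k|<1/q_k,\qquad |b_{k+1}|<|b_k|/3,\qquad q_{k+1}\ge q_k^{k+1}.$$
Let $V$ be the Cantor set of vectors $(0,-b)$, where $b=\sum_k\epsilon_kb_k$ with $\epsilon_k\in\{0,1\}$.

The set $\{y:(x_0,y)\in\Bad(s,t)\}$ is absolute winning in McMullen's sense \cite{Mc}. This was proved by Nesharim and Weiss \cite[Appendix]{Ne}, strengthening \cite{An1}. Fix an integer $R\ge100$, and play that game with parameter $1/R$, letting Bob choose closed $R$-adic intervals. Alice's strategy yields a tree of such intervals in which every vertex has at least $R-3$ successors, and whose limit set lies in the above set. By Baire's theorem, the descendants of some vertex form a tree $\cT$ whose limit set $Y$ satisfies $\{x_0\}\times Y\subset\Bad_c(s,t)$ for some $0<c<1$.

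We claim that the set of $y\in Y$ such that
\begin{equation}\label{E:shadow}
\dist(y+b_k,Y)\le q_k^{-4/\sigma}\qquad\text{for all large } k
\end{equation}
has Hausdorff dimension at least $\log(R-17)/\log R$. Let $n_k$ be the largest $n$ with $R^{-n}\ge|b_k|$, and $n'_k$ the least $n\ge n_k$ with $R^{-n}\le q_k^{-4/\sigma}$. For large $k$ the ranges $[n_k,n_k']$ are disjoint and lie below the root of $\cT$. For these $k$ and $n_k\le n\le n'_k$, retain an interval $J\in\cT$ of length $R^{-n}$ only if each $R$-adic interval of that length whose interior meets $J+b_k$ belongs to $\cT$.

At level $n_k$, the translates by $b_k$ of all but two subintervals stay in the parent. At the later levels, the translate of a retained parent is covered by at most two vertices of $\cT$. These lack at most six successors, and each missing successor excludes at most two intervals. So each retained vertex keeps at least $R-17$ successors. Every vertex of $\cT$ meets $Y$, so the limit set of the retained tree satisfies \eqref{E:shadow}. This proves the claim.

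Since $R$ is arbitrary, it remains to show that $(x_0,y+b)\in\Bad(s,t)$ for each such $y$ and each $b$ as above. It suffices to consider large $q$ with $q^s\|qx_0\|<c$. For these,
\begin{equation}\label{E:fiber}
q^t\|qy'\|\ge c\quad\text{for all } y'\in Y,\qquad q^t\|qb_j\|\le\min\{q^{3/2}/q_j,\ q_jq^{-\sigma}\}.
\end{equation}
Define $k$ by $q_k^{1/3}\le q<q_{k+1}^{1/3}$. Then
$$\sum_{j\ne k}q^t\|qb_j\|\le2q_{k+1}^{-1/2}+2q_{k-1}q_k^{-\sigma/3}\to0\qquad\text{as } q\to\infty.$$
If $q\ge q_k^{2/\sigma}$, then also $q^t\|qb_k\|\le1/q_k$, and we apply \eqref{E:fiber} with $y'=y$. Otherwise, \eqref{E:shadow} gives $y'\in Y$ with $q^{1+t}|y+\epsilon_kb_k-y'|\le q_k^{-1/\sigma}$, and we apply \eqref{E:fiber} to this point. In both cases $q^t\|q(y+b)\|\ge c-o(1)$, as required.
\end{proof}

\end{document}
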